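\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Casimir Scaling as an Exact Bound in Nonperturbative Gluodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\maketitle

\begin{abstract}
An exact sum rule for the violation of Casimir scaling is derived in Hamiltonian $SU(N)$ lattice gauge theory at arbitrary coupling and volume. It equates a weighted sum of the violations in the two-index representations to a sum of non-negative terms. For $SU(2)$ Casimir scaling is shown to be an upper bound on every static potential. For $SU(3)$ the sextet and octet potentials cannot both exceed their Casimir values. A converse is also proved. Below the string-breaking threshold, the violations in these two representations control the deviation from the Gaussian law of Wilson loops in all representations, when the loops are built on the ground-state string. The results are compared with the strong-coupling expansion and with published lattice data.
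\end{abstract}

\section{General formalism for static sources}

1. Let $V_D(R)$ be the energy of a static source in representation $D$ and its antisource at distance $R$. Let $C_D$ be the quadratic Casimir and $d_D=C_D/C_F$. Casimir scaling (CS) is the relation $V_D=d_DV_F$ \cite{aop}. In $SU(3)$ gluodynamics it holds within a few percent up to 1 fm \cite{bali1,bali2}.

Simonov \cite{sim}, following \cite{ss1}, used CS as the principal evidence for the Gaussian vacuum of the Field Correlator Method. His argument fits the potentials to two terms of an expansion in $d_D$. It leaves open the possibility that large higher correlators cancel each other. The negative sign of the fitted violation is attributed there to the factor $(ig)^4$ in the quartic cumulant.

2. Later work stressed that Gaussian dominance implies CS, but not conversely \cite{ss2,shev}. Shevchenko \cite{shev} related the violation, order by order in the cluster expansion, to correlators of colourless operators. In perturbation theory CS first fails at three loops \cite{aks}, and it also fails in the strong-coupling expansion \cite{ddprv}. Lattice distributions of Wilson loops were found to be close to diffusion on the group, which was then adopted as a model \cite{blnt}. The closest exact result is Zwanziger's variational bound on $V_D$ by $C_D$ times the colour-Coulomb potential \cite{zw}. We know of no earlier nonperturbative bound that compares $V_D$ with $d_DV_F$ itself, and of no derivation of a Gaussian law from CS.

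3. Both are obtained below, without any expansion. The bound for $SU(2)$ is Eq.~(\ref{su2}). The sum rule for $SU(N)$ is Eq.~(\ref{sum}), and its consequence for $SU(3)$ is Eq.~(\ref{su3min}). The Gaussian law is Eq.~(\ref{gauss}). The limits of these statements are listed in section 5.

Consider a periodic cubic lattice of even side, in any number of spatial dimensions, with the Kogut--Susskind Hamiltonian \cite{ks}
\be
H=-\nabla^2-\kappa\sum_p(\tr U_p+\tr U_p^\dagger),\qquad \kappa\ge0 .
\label{ham}
\ee
Here $\nabla$ collects the derivatives on all links, and $-\nabla^2=\sum E^aE^a$. In three spatial dimensions $\kappa=2/g^4$ and energy is measured in units of $g^2/2a$.

The vacuum $\Omega(U)$ is unique, smooth, positive and gauge invariant. We write $\lan\ldots\ran$ for the average with weight $\Omega^2$, and represent a state as $\Omega G$. The Hamiltonian, with the vacuum energy subtracted, then acts on $G$ as
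\be
L=-\nabla^2-2\nabla\ln\Omega\cdot\nabla .
\ee
For matrix-valued functions put $|G|^2=\tr G^\dagger G$ and $(G,P)={\rm Re}\lan\tr G^\dagger P\ran$. Then
\be
(G,LP)=\cE(G,P)\equiv{\rm Re}\lan\tr\nabla G^\dagger\cdot\nabla P\ran,\qquad \cE(G)\equiv\cE(G,G).
\ee

The sources are placed at two different sites $x,y$ on one lattice axis. The sector $DD'$ consists of the functions with the gauge transformation law
\be
G(U^\omega)=D(\omega_x)\,G(U)\,D'(\omega_y)^\dagger .
\ee
The potential $V_D$ is the lowest eigenvalue of $L$ in the sector $DD$. The gluelump mass $M>0$ is the lowest eigenvalue in the sector $A1$, or equally $1A$, where $A$ is the adjoint representation. These energies include the self-energies of the sources. We write $V=V_F>0$ and define the Casimir deficit
\be
\Delta_D=d_DV-V_D .
\ee

All trial states will be built from a ground state $f$ of the fundamental string. It is a smooth $N\times N$ matrix function, and we set
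\be
Lf=Vf,\qquad \rho=|f|,\qquad u=f/\rho,\qquad \lan\rho^2\ran=1,\qquad E_\rho=\cE(\rho).
\ee
The trial states have the form $\rho\,g(u)$ with $g$ smooth, and are set to zero at $\rho=0$. They are Lipschitz and hence have finite energy. The gradient of a Lipschitz function vanishes almost everywhere on its zero set, so the zeros of $f$ do not contribute to $\cE$.

\section{Sum rule for the Casimir deficits}

\subsection{The group $SU(2)$}

The map $f\to\sigma_2\bar f\sigma_2$ is an antilinear involution which preserves the fundamental sector and commutes with $L$. One can therefore choose $f$ invariant under it. Then $f$ is a real quaternion, $f=\rho\,\Phi/\sqrt2$ with $\Phi\in SU(2)$.

For spin $j$ take the normalized trial state $P_j=\rho D^j(\Phi)/\sqrt{2j+1}$. Write $\Phi^\dagger\nabla\Phi=i\xi^aT^a$. Since $\tr T^a_jT^b_j=\frac13(2j+1)C_j\delta^{ab}$, one has
\be
\cE(P_j)=E_\rho+\tfrac13C_j\lan\rho^2\xi^a\cdot\xi^a\ran .
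\ee
For $j=1/2$ the left-hand side equals $V$. This fixes the last average and gives $\cE(P_j)=E_\rho+d_j(V-E_\rho)$. By the variational principle $\Delta_j\ge(d_j-1)E_\rho\ge0$, so that
\be
V_j(R)\le\tfrac43\,j(j+1)\,V_{1/2}(R)
\label{su2}
\ee
for every spin, distance and coupling. The abelian form of this device, keeping the modulus and multiplying the phase, is familiar from magnetic Schr\"odinger operators.

\subsection{The group $SU(N)$}

For $N\ge3$ the matrix $f$ need not be proportional to a group element, and the argument above fails. We use instead the two normalized states
\be
\Psi_+=\frac{f\otimes f}{\rho},\qquad \Psi_-=\frac{f\otimes\bar f}{\rho}.
\ee
Decompose the gradient as $\nabla f=(\nabla\rho+i\gamma)u+\eta$, with $\gamma$ real and $\tr u^\dagger\eta=0$. With $E_\gamma=\lan\gamma^2\ran$ one has $V=E_\rho+E_\gamma+\lan|\eta|^2\ran$. Differentiation gives
\begin{align}
\nabla\Psi_+&=(\nabla\rho+2i\gamma)\,u\otimes u+\eta\otimes u+u\otimes\eta,\nonumber\\
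\nabla\Psi_-&=\nabla\rho\;u\otimes\bar u+\eta\otimes\bar u+u\otimes\bar\eta .
\end{align}
The three terms in each line are mutually orthogonal. Hence
\be
\cE(\Psi_\pm)=2V-E_\rho\pm2E_\gamma .
\label{epm}
\ee

Next we split $\Psi_\pm$ into blocks $\Psi_B$ belonging to definite sectors. Their norms depend on a single number, which measures the non-unitarity of $f$:
\be
Q=uu^\dagger-\frac1N,\qquad w=\frac1N\lan\rho^2|Q|^2\ran,\qquad 0\le w\le\frac{N-1}{N^2}.
\label{w}
\ee
The state $\Psi_+$ commutes with the permutation of the two factors. It therefore has only a symmetric block $SS$ and an antisymmetric block $\Lambda\Lambda$. Their squared moduli are $\frac12\rho^2[1\pm\tr(uu^\dagger)^2]$.

The state $\Psi_-$ acts on matrices as $Y\to fYf^\dagger/\rho$. Applying it to $Y=1/\sqrt N$, one finds
\be
\Psi_{11}=\rho/N,\qquad \Psi_{A1}=\rho Q/\sqrt N .
\ee
The block $\Psi_{1A}$ is obtained in the same way from $u^\dagger u$ and has the same norm as $\Psi_{A1}$. The remaining norm belongs to $\Psi_{AA}$. The results are collected in Table 1.

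\begin{table}[h]
\caption{Blocks of $\Psi_+$ (first two rows) and of $\Psi_-$. The last column is used in section 4.}
\bigskip
\centering
\begin{tabular}{|c|c|c|c|}\hline
$B$ & squared norm & lowest level & Casimir value $\lambda_B$\\\hline
$SS$ & $n_S=(N+1)/2N+Nw/2$ & $V_S$ & $d_SV$\\
$\Lambda\Lambda$ & $n_\Lambda=(N-1)/2N-Nw/2$ & $V_\Lambda$ & $d_\Lambda V$\\\hline
$AA$ & $n_A=1-1/N^2-2w$ & $V_A$ & $d_AV$\\
$A1$ & $w$ & $M$ & $d_AV$\\
$1A$ & $w$ & $M$ & $0$\\
$11$ & $1/N^2$ & $0$ & $0$\\\hline
\end{tabular}
\end{table}

The energy $\cE(\Psi_B)$ equals the squared norm times the lowest level, plus an excitation energy $X_B\ge0$. In particular $X_{11}=E_\rho/N^2$. Put $X_+=X_{SS}+X_{\Lambda\Lambda}$ and $X_-=X_{AA}+X_{A1}+X_{1A}$. Then (\ref{epm}) becomes
\begin{align}
n_SV_S+n_\Lambda V_\Lambda+X_+&=2V-E_\rho+2E_\gamma,\nonumber\\
n_AV_A+2wM+E_\rho/N^2+X_-&=2V-E_\rho-2E_\gamma .
\label{two}
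\end{align}
The Casimir ratios are
\be
d_S=\frac{2(N+2)}{N+1},\qquad d_\Lambda=\frac{2(N-2)}{N-1},\qquad d_A=\frac{2N^2}{N^2-1}.
\ee
They obey $n_Sd_S+n_\Lambda d_\Lambda=2+wd_A$ and $n_Ad_A=2-2wd_A$. In terms of the deficits, (\ref{two}) therefore reads
\begin{align}
n_S\Delta_S+n_\Lambda\Delta_\Lambda&=wd_AV+E_\rho-2E_\gamma+X_+,\label{plus}\\
n_A\Delta_A&=2w(M-d_AV)+(1+N^{-2})E_\rho+2E_\gamma+X_-.\label{minus}
\end{align}
Each equation contains a term that can be negative. In their sum $E_\gamma$ cancels. Substituting $d_AV=V_A+\Delta_A$ and writing $X=X_++X_-$, we obtain the sum rule
\be
n_S\Delta_S+n_\Lambda\Delta_\Lambda+(n_A+w)\Delta_A
=w\,(2M-V_A)+\Big(2+\frac1{N^2}\Big)E_\rho+X .
\label{sum}
\ee

\section{Gluelump threshold and the sign of the violation}

The coefficient of $w$ in (\ref{sum}) is the distance from the adjoint potential to the two-gluelump threshold. Its sign follows from reflection positivity, by an argument of a standard type \cite{bs,bachas}.

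We use the following result \cite{os,bs}. Suppose that on a torus of even side all plaquette weights are positive class functions with non-negative character coefficients. Let $\theta$ be the reflection in a coordinate plane passing through sites or midway between them. Then $\lan O\,\theta O\ran_E\ge0$ for every real gauge-invariant $O$ supported in one half of the torus, where $\lan\ldots\ran_E$ is the Euclidean average.

Let $Z_{DD'}(\beta)$ be the trace of $e^{-\beta H}$ in the sector $DD'$. Replace the exponential by its Trotter product with $n$ steps. The result is a Euclidean theory with Wilson weights on spatial plaquettes and heat-kernel weights on temporal ones. Both have non-negative character coefficients. In this theory $Z_{A1}/Z_{11}=\lan\ell_x\ran_E$ and $Z_{AA}/Z_{11}=\lan\ell_x\ell_y\ran_E$, where $\ell$ is the adjoint Polyakov loop, which is real.

Choose the plane bisecting $xy$ and take $O=\ell_x-\lan\ell_x\ran_E$. This gives $Z_{A1}^2\le Z_{11}Z_{AA}$. The traces converge as $n\to\infty$ by the Feynman--Kac formula, since the magnetic term is bounded and continuous. Letting then $\beta\to\infty$, one finds
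\be
V_A\le2M .
\label{thr}
\ee

Thus every term on the right-hand side of (\ref{sum}) is non-negative. For $SU(3)$ one has $\Lambda=\bar 3$ and $\Delta_\Lambda=0$, and the sum rule takes the form
\be
\Big(\frac23+\frac{3w}2\Big)\Delta_6+\Big(\frac89-w\Big)\Delta_8
=w\,(2M-V_8)+\frac{19}9E_\rho+X\ge0 ,
\label{su3}
\ee
with $0\le w\le2/9$. We draw three conclusions.

1) For any $N$ the deficits $\Delta_S,\Delta_\Lambda,\Delta_A$ have a non-negative weighted sum. For $SU(3)$, at every coupling and on-axis distance,
\be
\min\Big\{\frac49V_8(R),\ \frac25V_6(R)\Big\}\le V_3(R).
\label{su3min}
\ee
The constants here and in (\ref{su2}) cannot be improved within the class of theories (\ref{ham}). Indeed, on a long one-dimensional ring $V_D=C_DR$.

2) The adjoint bound holds on its own, $V_A\le d_AV$, whenever $d_AV\le M$. This is seen from (\ref{minus}). At all on-axis distances (\ref{two}) and (\ref{thr}) give $(n_A+w)V_A\le2V$, and hence $V_A\le2NV/(N-1)$.

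3) The terms on the right of (\ref{su3}) cannot cancel each other. If $\Delta_6$ and $\Delta_8$ are at most a fraction $r$ of $d_6V$ and $d_8V$, the left-hand side is at most $r(11/3+3w/2)V\le4rV$. Therefore
\be
E_\rho\le\frac{36}{19}\,rV,\qquad X\le4rV,\qquad w\,(2M-V_8)\le4rV .
\ee

The term $E_\rho$ has a simple meaning. With $q=|\nabla u|^2$, the equation for $f$ gives
\be
L\rho=(V-q)\rho\qquad(\rho>0).
\label{rho}
\ee
If $f$ has no zeros, it follows that $E_\rho=\int_0^\infty dt\,\lan O(0)O(t)\ran$ with $O=(q-V)\rho$. This is the integrated correlator of a colourless operator quadratic in the colour rotation of the string. It is an exact counterpart of the colourless exchanges discussed in \cite{sim,shev}.

\section{Gaussian law for Wilson loops in all representations}

\subsection{Basic definitions}

The matrix $\Phi=\sqrt N\,u$ transforms as a parallel transporter between $x$ and $y$. The product $\rho\Phi$ is what link smearing aims to approximate. Let $D$ be a nontrivial irreducible representation, extended to all complex matrices as the polynomial representation given by its Young diagram. Define
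\be
P_D=\frac{\rho\,D(\Phi)}{\sqrt{\dim D}},\qquad
W_D(T)=(P_D,e^{-TL}P_D)=\int e^{-\lambda T}dm_D(\lambda),
\ee
where $m_D$ is the spectral measure of $L$ in the state $P_D$. In the temporal gauge
\be
W_D(T)=\frac1{\dim D}\big\lan\rho(0)\rho(T)\,\tr D\big(\Phi^\dagger(0)\Phi(T)\big)\big\ran .
\ee
This is the $R\times T$ Wilson loop whose spatial sides are the ground-state string. In particular $W_F=e^{-VT}$. The Gaussian vacuum predicts $W_D=e^{-\lambda_DT}$ with $\lambda_D=d_DV$.

Assume $V_A<2M$ and put
\be
\delta=\max\big(|\Delta_S|,|\Delta_\Lambda|,|\Delta_A|\big),\qquad
\eps=\frac{\delta}{1-V_A/2M}.
\ee
For $SU(2)$ we choose $f$ as in section 2.1, so that $w=0$. In that case no assumption is needed and we take $\eps=\delta=\Delta_A$.

Below, $K$ denotes constants which depend only on $N$ and $D$. They do not depend on the coupling, the distance, the volume or the dimension. We shall prove that
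\be
\Big|\int dm_D-1\Big|\le\frac{K\eps}V,\quad
\Big|\int(\lambda-\lambda_D)\,dm_D\Big|\le K\eps,\quad
\int\frac{(\lambda-\lambda_D)^2}{\lambda+V}\,dm_D\le K\eps .
\label{three}
\ee
The number $\eps$ enters only as an upper bound. If it vanishes, we replace it by a positive number and let that tend to zero at the end.

The idea that the spectral content of the square of an eigenfunction controls its whole distribution is due to Ledoux \cite{led}, see also \cite{acp}. Those papers treat scalar eigenfunctions under an assumption on the spectrum of the square. Here the necessary spectral information comes from (\ref{sum}).

\subsection{Reduction to the quadratic states}

Introduce the norm $\|G\|_1^2=\cE(G)+V(G,G)$. Let $L_0$ be $V/C_F$ times the Casimir operator of gauge transformations at $x$. It equals $\lambda_D$ on $P_D$, and on $\Psi_B$ it equals the number $\lambda_B$ of Table 1. We write $b(G,P)=\cE(G,P)-(G,L_0P)$.

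The left-hand side of (\ref{sum}) is at most $2\delta$. Using also $d_AV=V_A+\Delta_A$, one gets
\be
E_\rho\le\eps,\qquad X\le2\eps,\qquad wM\le\eps,\qquad wd_AV\le3\eps .
\label{small}
\ee
Let $m_B$ be the spectral measure of $\Psi_B$. In the blocks $SS$, $\Lambda\Lambda$, $AA$ one has $|\lambda-\lambda_B|\le(\lambda-V_B)+\delta$, where $V_B$ is the lowest level. In the other three blocks use $|\lambda-\lambda_B|\le\lambda+\lambda_B$. In all cases (\ref{small}) gives $\int|\lambda-\lambda_B|\,dm_B\le K\eps$.

Since $|\lambda-\lambda_B|\le K(\lambda+V)$, the Schwarz inequality yields, for any $G$,
\be
|b(\Psi_B,\Psi_B)|\le K\eps,\qquad |b(G,\Psi_B)|\le K\sqrt\eps\,\|G\|_1 .
\label{blocks}
\ee
It also follows from (\ref{small}) that
\be
\|\rho Q\|_1^2=N(wM+X_{A1}+wV)\le K\eps .
\label{rhoQ}
\ee

To pass from $\Psi_B$ to $P_D$, regard $f$ as a real vector with $2N^2$ components. As a function of $f$, $P_D$ is homogeneous of degree one. Its Hessian therefore has the form $h(u)/\rho$, where $h$ is smooth and $h(u)u=0$.

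Let ${\cal L}$ be either $L$ or $L_0$. Both have the form $-\sum_i\partial_i^2$ plus a first-order term, with real vector fields $\partial_i$, and both satisfy ${\cal L}f=Vf$. Let $v_i$ be the part of $\partial_if$ orthogonal to $f$, and put $\Gamma=\sum_iv_iv_i^T$. Put also $\Theta=ff^T/\rho$. The chain rule and Euler's relation give, at $\rho>0$,
\be
(V-{\cal L})P_D=\frac{{\rm Tr}\,(h\Gamma)}{\rho},\qquad
(V-{\cal L})\Theta=\frac{2\Gamma-uu^T\,{\rm Tr}\,\Gamma}{\rho},
\ee
where Tr refers to the real indices. As $hu=0$, this means that $(V-{\cal L})P_D=\frac12{\rm Tr}\,[h\,(V-{\cal L})\Theta]$.

Now $\Theta$ is a fixed real-linear function of $\Psi_\pm$, because for any matrix $v$
\be
v^T\Theta v=\tfrac12{\rm Re}\,\big[\tr(v\otimes v)^\dagger\Psi_++\tr(v\otimes\bar v)^\dagger\Psi_-\big].
\ee
Subtracting the relations for $L$ and $L_0$, we arrive at the identity
\be
(L-L_0)P_D=\sum_Bh_B(u)\big[(L-L_0)\Psi_B\big].
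\label{key}
\ee
The $h_B(u)$ are real-linear maps depending smoothly on $u$, and are determined by $N$ and $D$ alone. By construction they are covariant under $u\to\omega u\omega'^\dagger$ with $\omega,\omega'\in U(N)$.

We shall multiply (\ref{rho}) and (\ref{key}) by Lipschitz functions bounded by a multiple of $\rho$, and integrate by parts. This is legitimate even if $f$ has zeros. Insert a cutoff which vanishes for $\rho<s$, equals one for $\rho>2s$, and has slope at most $2/s$ in $\rho$. The error has a bounded integrand supported on $\{0<\rho<2s\}$, and the measure of this set tends to zero with $s$. Thus, for Lipschitz $G$ with $|G|\le k\rho$,
\be
b(G,P_D)=\sum_Bb\big(h_B^T(u)G,\Psi_B\big).
\label{weak}
\ee

For such $G$, multiplication of (\ref{rho}) by $|G|^2/\rho$ gives
\be
\lan q|G|^2\ran=V\lan|G|^2\ran-2\Big\lan\frac{|G|}\rho\nabla\rho\cdot\nabla|G|\Big\ran+\Big\lan\frac{|G|^2}{\rho^2}(\nabla\rho)^2\Big\ran
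\le\|G\|_1^2+2k^2E_\rho .
\label{hardy}
\ee
For a fixed smooth linear map $g(u)$ one has $|\nabla(gG)|^2\le K(|\nabla G|^2+q|G|^2)$. Therefore
\be
\|g(u)G\|_1^2\le K\big(\|G\|_1^2+k^2E_\rho\big).
\label{mult}
\ee

\subsection{Norm, mean and width of the spectral measure}

i) \emph{Norm.} One has $|P_D|^2=\rho^2\,\tr D(1+NQ)/\dim D$. The term linear in $Q$ is proportional to $\tr Q=0$. Hence the squared norm differs from one by at most $Kw$, which is at most $K\eps/V$ by (\ref{small}).

ii) \emph{Mean.} Put $G=P_D$ in (\ref{weak}) and write $h_B^TP_D=\rho\,g_B(u)$. The function $g_B$ is smooth and covariant.

At $u=1/\sqrt N$ it is invariant under the diagonal subgroup $\omega=\omega'$. By Schur's lemma $g_B=c_B\Psi_B/\rho$ at this point, with a constant $c_B$. For $B=A1$ and $B=1A$ both sides vanish. By covariance the equality holds on the whole orbit of this point, which is the set $Q=0$.

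On this set the differential of $Q$ is onto the traceless Hermitian matrices, since $\delta u=Yu$ with such a matrix $Y$ gives $\delta Q=2Y/N$. A smooth function vanishing on the set is then a linear combination of the components of $Q$ with smooth coefficients. This follows from Hadamard's lemma and a partition of unity. Hence
\be
\rho\,g_B(u)=c_B\Psi_B+g_B'(u)[\rho Q]
\ee
with a smooth linear map $g_B'$. By (\ref{rhoQ}) and (\ref{mult}), the last term has $\|\cdot\|_1^2\le K\eps$. The two bounds in (\ref{blocks}) now give $|b(P_D,P_D)|\le K\eps$. This is the second inequality in (\ref{three}).

iii) \emph{Width.} Take any smooth $G$, normalized so that $\|G\|_1^2=\eps$. Split it as
\be
G=G'+G'',\qquad G'=G\min(1,\rho/|G|).
\ee
Then $|G'|\le\min(\rho,|G|)$ and $|\nabla G'|\le|\nabla G|+|\nabla\rho|$. Both parts therefore have $\|\cdot\|_1^2\le K\eps$. From (\ref{weak}), (\ref{mult}) and (\ref{blocks}) one gets $|b(G',P_D)|\le K\eps$.

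The part $G''$ and its gradient vanish almost everywhere outside the set $\Sigma=\{|G|>\rho\}$. On $\Sigma$ one has $\rho=|G'|$. Since $P_D$ is $\rho$ times a smooth function of $u$, (\ref{hardy}) gives
\be
\big\lan(|\nabla P_D|^2+V|P_D|^2)\,1_\Sigma\big\ran\le K\big(E_\rho+\lan(q+V)|G'|^2\ran\big)\le K\eps .
\ee
By the Schwarz inequality on $\Sigma$, also $|b(G'',P_D)|\le K\eps$.

By homogeneity and density, $|b(G,P_D)|\le K\sqrt\eps\,\|G\|_1$ for every $G$ of finite energy. Choose $G=(L-\lambda_D)(L+V)^{-1}P_D$. Then $b(G,P_D)$ and $\|G\|_1^2$ are both equal to the third integral in (\ref{three}). This completes the proof of (\ref{three}).

\subsection{Consequences for the Wilson loop}

For all $\lambda,T\ge0$,
\be
\big|e^{-\lambda T}-e^{-\lambda_DT}+(\lambda-\lambda_D)Te^{-\lambda_DT}\big|\le K\frac{(\lambda-\lambda_D)^2}{\lambda_D(\lambda+\lambda_D)} .
\ee
For $|\lambda-\lambda_D|\le\lambda_D/2$ this is Taylor's formula combined with $T^2e^{-\lambda_DT/2}\le3/\lambda_D^2$. Otherwise it follows because the left-hand side is at most $1+|\lambda-\lambda_D|/\lambda_D$. Integrating with $m_D$, and using (\ref{three}) and $\lambda_D\ge V$, we obtain
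\be
\big|W_D(T)-e^{-d_DVT}\big|\le K\,\frac\eps V\qquad\mbox{for all }T\ge0 .
\label{gauss}
\ee
This has the following implications for the structure of the vacuum.

1) In $SU(3)$ the two deficits $\Delta_6$ and $\Delta_8$, together with the ratio $V_8/2M$, bound the deviation from the Gaussian law in every representation. The bound is linear in the deficits. Higher Casimir terms cannot be tuned to vanish in the sextet and octet and yet survive in $W_D$ for some other $D$.

2) Suppose $\eps/V$ is below a constant depending on $N$ and $D$, so that $\int dm_D\ge1/2$. The second inequality in (\ref{three}) then gives
\be
V_D\le d_DV+K\eps .
\ee
The third shows that the sector $DD$ has a level within $K\sqrt{\eps V}$ of $d_DV$. This level need not be the lowest one, since the sources may be screened.

3) From $|e^{-\lambda T}-e^{-\lambda_DT}|\le|\lambda-\lambda_D|/\max(\lambda,\lambda_D)$ one also finds
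\be
\big\lan|e^{-TL}P_D-e^{-d_DVT}P_D|^2\big\ran\le K\eps/V .
\label{markov}
\ee
Here $e^{-TL}P_D$ is the average of $P_D$ at time $T$ for a given gauge field at time zero. So the Gaussian law holds in mean square even when the whole initial field is fixed.

4) Let $\eps=0$. Then $E_\rho=w=0$, so $\rho=1$ and $\Phi$ is unitary. By (\ref{minus}) also $E_\gamma=0$. Hence $\det\Phi$ is constant, and a constant phase of $f$ makes $\Phi\in SU(N)$.

By (\ref{markov}) and the Markov property, the average of $D(\Phi^\dagger(t)\Phi(t+T))$ given the field up to time $t$ is $e^{-d_DVT}$ times the unit matrix, for every $D$. By the Peter--Weyl theorem the increments of $\Phi$ are then independent and have the heat-kernel distribution. Thus $\Phi(t)$ is Brownian motion on $SU(N)$.

For a straight transporter, $-i\Phi^\dagger\dot\Phi$ is the transported colour-electric field integrated along the string, which is the field entering the cluster expansion of \cite{sim}. For the ground-state transporter the same quantity ${\cal F}^aT^a=-i\Phi^\dagger\dot\Phi$, taken in the Stratonovich sense, is therefore Gaussian white noise:
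\be
\lan{\cal F}^a(t){\cal F}^b(t')\ran=\frac{2V}{C_F}\,\delta^{ab}\delta(t-t').
\ee
Each of its higher cumulants vanishes separately. The diffusion law assumed in \cite{blnt} is in this sense a consequence of exact CS in the two-index representations.

\section{Comparison with the strong-coupling expansion and lattice data}

The sum rule can be checked analytically for $SU(3)$ at $R=1$ and small $\kappa$. Let $n_p$ be the number of plaquettes containing the link $U$ between the sources. Second-order perturbation theory gives
\be
V_D=C_D-n_p\kappa^2\Big[\sum_{D'}\frac{\dim D'}{3\dim D\,(C_{D'}-C_D+4)}-\frac38\Big],
\ee
where $D'$ runs over the components of $D\otimes3$ and of $D\otimes\bar3$. The bracket equals $0.017974$, $0.051768$ and $0.044896$ for $D=3,6,8$.

To first order, with $U_p$ the plaquettes starting at $x$ along $U$,
\be
f=\Big[1+\kappa\sum_p\Big(\frac{\tr U_p}{48}-\frac{3\,\tr U_p^\dagger}{272}-\frac{U_p}{24}+\frac{9U_p^\dagger}{136}\Big)\Big]\frac U{\sqrt3}.
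\ee
In units of $n_p\kappa^2$ this yields $E_\rho=\frac83(\frac{11}{612})^2$ and $w=\frac{16}{81}(\frac5{204})^2$, while $2M-V_8=23/3$ at $\kappa=0$. The $X_B$ are found by comparing $\Psi_B$ with the first-order ground states of their sectors. The two sides of (\ref{su3}), evaluated separately, are given in Table 2 and agree.

\begin{table}[h]
\caption{Terms of the sum rule (\ref{su3}) at strong coupling, in units of $10^{-3}n_p\kappa^2$.}
\bigskip
\centering
\begin{tabular}{|c|c|c||c|c|c|c|c|c|}\hline
$\frac23\Delta_6$ & $\frac89\Delta_8$ & l.h.s. & $w(2M-V_8)$ & $\frac{19}9E_\rho$ & $X_{66}$ & $X_{\bar3\bar3}$ & $X_{88}$ & r.h.s.\\\hline
4.56 & 3.96 & 8.52 & 0.91 & 1.82 & 2.29 & 1.32 & 2.18 & 8.52\\\hline
\end{tabular}
\end{table}

The published data have the sign required by (\ref{su3}). Bali's potentials were measured at anisotropy close to 4, and their ratios were displayed without subtraction of self-energies. They lie significantly below the Casimir values at $\beta=5.8$ and $6.0$ \cite{bali2}, and slightly below at $\beta=6.2$ \cite{bali1}. The fit in \cite{sim} gives coefficients of $d_D^2R$ equal to $-3.5(1.2)\cdot10^{-4}$ for the octet and $-6.4(1.2)\cdot10^{-4}$ for the sextet, with constant terms compatible with zero. These simulations have a finite time step, so the comparison is only qualitative.

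We close with the limits of what has been shown.

i) The results hold for the Hamiltonian (\ref{ham}), without dynamical quarks, at each fixed lattice spacing. They concern full energies. No inequality is claimed for continuum potentials with the self-energies subtracted.

ii) For $SU(3)$ we have proved the sign of the weighted sum (\ref{su3}). Whether $\Delta_6$ and $\Delta_8$ are separately non-negative at all distances remains open.

iii) The constants $K$ have not been evaluated. The error in (\ref{gauss}) is absolute, so that it does not determine the asymptotics at $T\to\infty$, where screening can dominate.

iv) The Gaussian law has been derived for the ground-state transporter. It does not follow that the bilocal correlator with straight transporters saturates the potential. Higher correlators of that kind contain terms linear in $C_D$ \cite{sim,ss2}, which a test of CS does not detect.

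\begin{thebibliography}{99}
\bibitem{aop} J. Ambj\o rn, P. Olesen and C. Peterson, Nucl. Phys. B240 (1984) 189.
\bibitem{bali1} G. S. Bali, Nucl. Phys. Proc. Suppl. 83 (2000) 422, hep-lat/9908021.
\bibitem{bali2} G. S. Bali, Phys. Rev. D62 (2000) 114503, hep-lat/0006022.
\bibitem{sim} Yu. A. Simonov, \emph{Analytic Methods in Nonperturbative QCD}, arXiv preprint (November 2000), section 5.
\bibitem{ss1} V. I. Shevchenko and Yu. A. Simonov, Phys. Rev. Lett. 85 (2000) 1811, hep-ph/0001299.
\bibitem{ss2} V. I. Shevchenko and Yu. A. Simonov, \emph{On Casimir scaling in QCD}, hep-ph/0104135.
\bibitem{shev} V. I. Shevchenko, \emph{On the pattern of Casimir scaling violation in gluodynamics}, hep-ph/0210033.
\bibitem{aks} C. Anzai, Y. Kiyo and Y. Sumino, \emph{Violation of Casimir scaling for static QCD potential at three-loop order}, arXiv:1004.1562.
\bibitem{ddprv} L. Del Debbio, H. Panagopoulos, P. Rossi and E. Vicari, JHEP 0201 (2002) 009, hep-th/0111090.
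\bibitem{blnt} A. M. Brzoska, F. Lenz, J. W. Negele and M. Thies, \emph{Diffusion of Wilson loops}, hep-th/0412003.
\bibitem{zw} D. Zwanziger, \emph{No confinement without Coulomb confinement}, hep-lat/0209105.
\bibitem{ks} J. Kogut and L. Susskind, Phys. Rev. D11 (1975) 395.
\bibitem{bs} C. Borgs and E. Seiler, Commun. Math. Phys. 91 (1983) 329.
\bibitem{bachas} C. Bachas, Phys. Rev. D33 (1986) 2723.
\bibitem{os} K. Osterwalder and E. Seiler, Ann. Phys. 110 (1978) 440.
\bibitem{led} M. Ledoux, \emph{Chaos of a Markov operator and the fourth moment condition}, arXiv:1210.7587.
\bibitem{acp} E. Azmoodeh, S. Campese and G. Poly, \emph{Fourth moment theorems for Markov diffusion generators}, arXiv:1305.5469.
\end{thebibliography}

\end{document}
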